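\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title[Orbits on a flag variety times a toric variety]{Orbits on a product of a flag variety and a toric variety and the Bruhat order}
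\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group with Borel subgroup $B$ and flag variety $\B$, and let $Z$ be a normal $B$-variety. The group $B$ has finitely many orbits on $\B\times Z$ exactly when $Z$ is toric for a maximal torus of $B$. For every such $G$ and $Z$, we describe the closure relations and the monoid action on these orbits explicitly in terms of Bruhat orders. This extends results of Magyar and of Colarusso and Evens, which concern $G=GL(n)$ and $Z=\PR^{n-1}$. As a special case we obtain the Bruhat order for all strongly solvable spherical subgroups, which solves a problem left open by Gandini and Pezzini. When $Z$ is a toric Schubert variety in $\B$, we show that the closure order is the restriction of the product of three Bruhat orders on the Weyl group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

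Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$, and flag variety $\B=G/B$. For $G=GL(n)$, Magyar \cite{Magyar} determined the closure relations among the $G$-orbits on $\B\times\B\times\PR^{n-1}$, or equivalently among the $B$-orbits on $\B\times\PR^{n-1}$. Colarusso and Evens \cite[Theorem 1.1 and Corollary 1.2]{CEII} embedded this poset into the poset of $B$-orbits on the flag variety of $GL(n+1)$, and hence, by \cite{Shpairs}, into a product of two Bruhat orders. Their proof relies on Magyar's theorem and is specific to $GL(n)$. The purpose of this paper is to describe the closure relations by Bruhat orders for every $G$, with $\PR^{n-1}$ replaced by any normal $B$-variety $Z$ such that $B$ has finitely many orbits on $\B\times Z$.

This finiteness holds if and only if $Z$ is a toric variety for $T$. Every orbit then has the form
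$$
\cO(w,O)=B\cdot(w^{-1}B,z),\qquad z\in O,
$$
where $w\in W$ and $O$ is a $T$-orbit in $Z$. Let $D_i$, $i\in I$, be the $T$-stable prime divisors of $Z$. Let $\tW\supset W$ be the Weyl group of the simply laced root system which folds to that of $G$, so that $\tW=W$ if $G$ is simply laced. To each $i\in I$ we attach a dominant weight $\omega_i$, and to each $O$ a subset $\Lambda_i(O)$ of $\tW\omega_i$. These sets are read off from the Dynkin diagram and the fan of $Z$ (Definition \ref{d:trees}). The orbit $\tW\omega_i$ is a parabolic quotient of $\tW$ and carries the Bruhat order. Our main result is the following.

\begin{thm}\label{thm:intromain}\emph{(see Theorem \ref{thm:main})}
Let $Z$ be a normal $B$-variety with finitely many $T$-orbits. Then $\cO(v,O')\subset\overline{\cO(w,O)}$ if and only if
\begin{enumerate}
\item $v\le w$, and
\item for every $i\in I$ and $\mu'\in\Lambda_i(O')$, there is $\mu\in\Lambda_i(O)$ with $v\mu'\le w\mu$.
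\end{enumerate}
Further, the monoid action on orbits is given on these data by Demazure products.
\end{thm}

A subgroup $H\subset B$ with finitely many orbits on $\B$ is called a strongly solvable spherical subgroup. Its orbits on $\B$ correspond to the $B$-orbits on $\B\times B/H$. These subgroups were classified by Luna and by Avdeev (see \cite{Avdeev} and \cite{GP}). Timashev \cite{Tim} described the orbits and their closure order when $H$ is the product of $T$ and the commutator subgroup of the unipotent radical of $B$. The case of a Borel subgroup of $GL(n-1)$ in $GL(n)$ is studied in \cite{Hashi} and \cite{Shpairs}. For general $H$, Gandini and Pezzini \cite{GP} parameterized the orbits and gave a sufficient condition for a closure relation. They observed that the condition is not necessary, and left the description of the closure order as an open problem. Theorem \ref{thm:intromain} solves this problem.

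\begin{cor}\label{c:introH}\emph{(see Theorem \ref{thm:main} and Corollary \ref{c:product})}
For every strongly solvable spherical subgroup $H\subset B$, the closure order on $H\backslash\B$ is given by Theorem \ref{thm:intromain} with $Z=B/H$. If $T\subset H$, then $H\backslash\B$ embeds as a poset into the product of Bruhat orders $W\times\prod_{i}\tW\omega_i$, and each $\omega_i$ is a fundamental weight.
\end{cor}

The first assertion covers a Borel subgroup of $SO(n-1)$ acting on the flag variety of $SO(n)$, for which no analogue of the pairs of permutations of \cite{Shpairs} was found in \emph{loc. cit.} Example \ref{ex:Sp4} explains why $\tW$ appears in place of $W$. For toric Schubert varieties in $\B$ the group $W$ suffices, and the answer is especially simple. We write $\pos$ for the relative position of two flags.

\begin{thm}\label{thm:introSchubert}\emph{(see Theorem \ref{thm:Schubert})}
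Let $c\in W$ be a product of distinct simple reflections. The map
$$
(F,E,E')\mapsto(\pos(F,E),\,\pos(F,E'),\,\pos(E,E'))
$$
embeds the poset of $G$-orbits on $\{(F,E,E')\in\B^3:\pos(E,E')\le c\}$ into $W\times W\times W$ with the product Bruhat order.
\end{thm}

In Section \ref{ss:twoflags} we recover the results of \cite{CEII} quoted above from Theorem \ref{thm:introSchubert}. We also obtain their orbit correspondence from a single equivariant isomorphism, which gives the uniform interpretation asked for in \emph{loc. cit.}

The proofs use induction along minimal parabolic subgroups, a method going back to Richardson and Springer \cite{RS}. The usual upward induction requires control of the orbits that are minimal in the weak order, and in our setting these need not be closed. We instead descend from the open Bruhat cell, where the problem becomes one about torus orbits. We use the point of view of \cite{GP} that root subgroups act on $B/H$ through Demazure roots, and our trees are closely related to the active roots of \cite{Avdeev}. We make no claim about spherical subgroups that are not contained in a Borel subgroup.

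The paper is arranged as follows. Section \ref{s:prelim} fixes notation. Section \ref{s:criterion} gives a criterion for recognizing orbit closures and proves Theorem \ref{thm:introSchubert}. In Section \ref{s:weights} we construct the sets $\Lambda_i(O)$ and realize them through equivariant maps to projective spaces. In Section \ref{s:closure} we prove Theorem \ref{thm:intromain} and give examples.

\section{Preliminaries and Conventions}\label{s:prelim}

\subsection{Conventions}
Varieties are complex and irreducible. Sets of orbits are ordered by inclusion of closures. Let $\Pi$ be the set of simple roots. For $\alpha\in\Pi$ we have the reflection $s_\alpha$, the root subgroup $U_\alpha$, and the minimal parabolic subgroup $P_\alpha=B\sqcup B\dot s_\alpha U_\alpha$. Here $\dot w$ denotes a representative of $w\in W$. The longest element of $W$ is $w_0$, and $s\star w=\max(w,sw)$ is the Demazure product. We put $X_w=\overline{BwB/B}$, and write $\pos(gB,hB)=w$ if $g^{-1}h\in BwB$.

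\begin{lem}\label{l:convex}
Let $E\in\B$. If $E$ and $\dot s_\alpha E$ lie in $X_u$, then $P_\alpha E\subset X_u$.
\end{lem}
\begin{proof}
Write $E=p\dot xB$ with $p\in P_\alpha$ and $s_\alpha x>x$. For $q\in P_\alpha$, the point $qE$ lies in $Bs_\alpha xB/B$ unless $qp\in B$. This exception cannot occur for both $q=1$ and $q=\dot s_\alpha$. Hence $s_\alpha x\le u$, and $P_\alpha E\subset X_{s_\alpha x}\subset X_u$.
\end{proof}

\subsection{$B$-orbits on $\B\times Z$}
For a $B$-variety $Z$, let $\cZ=G\times^BZ$, with projection $\pi:\cZ\to\B$. The rule $(g^{-1}B,z)\leftrightarrow[g,z]$ identifies the posets $B\backslash(\B\times Z)$ and $B\backslash\cZ$, since both are the poset of $B\times B$-orbits on $G\times Z$. We work in $\cZ$ from now on, so that
$$
\cO(w,O)=B\cdot[\dot w,z],\qquad z\in O.
$$
By the Bruhat decomposition every $B$-orbit has this form. Different pairs $(w,O)$ may give the same orbit, but the orbits $\cO(w_0,O)$ are distinct because $B\cap w_0Bw_0^{-1}=T$. Thus $B\backslash\cZ$ is finite if and only if $T\backslash Z$ is finite, and we assume this throughout.

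The $B$-orbit closures in $\cZ$ are then exactly the closed irreducible $B$-stable subsets. If $Y$ is one, so is $P_\alpha Y$. The operators $Y\mapsto P_\alpha Y$ define the \emph{monoid action}.

\subsection{The Simply Laced Cover}\label{ss:cover}
We recall the standard folding construction. Replace each component of $\Pi$ of type $B_r$, $C_r$, $F_4$, $G_2$ by a diagram of type $D_{r+1}$, $A_{2r-1}$, $E_6$, $D_4$ respectively, and leave the other components unchanged. Let $\tPi$ be the resulting simply laced diagram, and let $\tG\supset\tB$ be the corresponding adjoint group and Borel subgroup. We denote its Weyl group by $\tW$, its Chevalley generators by $e_a,f_a$, and its fundamental weights by $\varpi_a$, for $a\in\tPi$. The invariant form is normalized by $(a,a)=2$.

There is a surjection $\tPi\to\Pi$, $a\mapsto\bar a$, which we extend additively. We call $a$ a \emph{lift} of $\bar a$. The lifts of a root are pairwise nonadjacent, and for $\alpha\ne\beta$ each lift of $\alpha$ is adjacent to exactly $-\langle\alpha,\beta^\vee\rangle$ lifts of $\beta$. Each replaced component has an automorphism $\theta$ of order $2$ or $3$ whose orbits are the sets of lifts. Its fixed nodes are the lifts of the long roots. Two $\theta$-conjugate roots of $\tG$ are equal or orthogonal. We will use that a Dynkin diagram is a forest, and that a component which is not simply laced is a path with just one multiple edge.

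For any choice of nonzero root vectors $e_\alpha$, $\alpha\in\Pi$, there is a homomorphism $G\to\tG$ compatible with the maximal tori and Borel subgroups and sending $e_\alpha$ to $\sum_{\bar a=\alpha}e_a$. It embeds $W$ in $\tW$ by $s_\alpha=\prod_{\bar a=\alpha}s_a$. The group $W$ commutes with each $\theta$, and $w_0$ is the longest element of $\tW$. Let $\tW_\alpha\subset\tW$ and $\tP_\alpha\supset\tB$ be the parabolic subgroups defined by the lifts of $\alpha$. Then $P_\alpha$ maps into $\tP_\alpha$.

Let $V$ be the irreducible module for the Lie algebra of $\tG$ with highest weight $\omega$. The group $\tG$ acts on $\PR(V)$ and on the set of subspaces of $V$. The set $\tW\omega$ of extremal weights carries the Bruhat order, with least element $\omega$ and greatest element $w_0\omega$. For $\nu\in\tW\omega$, let $\bv_\nu$ span the weight space of weight $\nu$, and let $V_{\le\nu}$ be the Demazure module, that is, the smallest $\tB$-stable subspace containing $\bv_\nu$. We use the following known facts.
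\begin{itemize}
\item[(B1)] For $\mu,\nu\in\tW\omega$, we have $\bv_\mu\in V_{\le\nu}$ if and only if $\mu\le\nu$ (see \cite{BGG}). So the extremal weights of $\sum_kV_{\le\nu_k}$ form the order ideal generated by the $\nu_k$.
\item[(B2)] (Deodhar's criterion, \cite[Theorem 2.6.1]{BB}.) For $x,y\in\tW$, we have $x\omega\le y\omega$ if and only if $x\varpi_a\le y\varpi_a$ for all $\varpi_a$ occurring in $\omega$.
\item[(B3)] The orbit $\tW_\alpha\nu$ is a Boolean lattice in which $\nu$ and $s_\alpha\nu$ are complementary. Its bottom element pairs nonnegatively with all lifts of $\alpha$, and its top element $\nu^+$ pairs nonpositively with them. The span of $\tP_\alpha V_{\le\nu}$ is $V_{\le\nu^+}$.
\item[(B4)] For $\mu,\nu\in\tW\omega$, the set $\{\nu'\in\tW_\alpha\nu:\nu'\le\mu\}$ is empty or has a greatest element.
\end{itemize}
Fact (B4) follows, on passing to the quotient, from the theorem that a nonempty intersection of a lower Bruhat interval with a coset of a standard parabolic subgroup has a unique maximal element \cite[Theorem 2.1]{OR}. For finite groups see also \cite[Proposition 2.1]{KLS}.

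\section{Monoid Actions and a Criterion for Orbit Closures}\label{s:criterion}

\subsection{The Criterion}

\begin{prop}\label{p:criterion}
Suppose that to each $B$-orbit closure $Y\subset\cZ$ we have attached a $B$-stable subset $A(Y)$ of $\cZ$ containing $Y$. Suppose that the following hold for all $Y$, $\alpha\in\Pi$, $v\in W$, and $z\in Z$.
\begin{itemize}
\item[(A1)] $P_\alpha A(Y)\subset A(P_\alpha Y)$.
\item[(A2)] If $y=[\dot v,z]$ and $\dot s_\alpha y$ both lie in $A(Y)$, then $P_\alpha y\subset A(Y)$.
\item[(A3)] If $[\dot w_0,z]\in A(Y)$, then $[\dot w_0,z]\in Y$.
\end{itemize}
Then $A(Y)=Y$ for all $Y$.
\end{prop}
\begin{proof}
We show that $x=[\dot v,z]\in A(Y)$ implies $x\in Y$, by descending induction on $\ell(v)$ and for all $Y$ at once. The case $v=w_0$ is (A3). Otherwise choose $s=s_\alpha$ with $sv>v$. Then $\dot v^{-1}U_\alpha\dot v\subset B$, so every point of $U_\alpha x$ has the form $[\dot v,z']$. Hence the inductive hypothesis applies to every point of $\dot sU_\alpha x$.

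By (A1) we have $\dot sx\in A(P_\alpha Y)$, so $\dot sx\in P_\alpha Y$ by induction. Therefore $px\in Y$ for some $p\in P_\alpha$. If $p\in B$, we are done. If not, then $\dot sy\in Y$ for some $y\in U_\alpha x$. Both $y$ and $\dot sy$ lie in $A(Y)$, so $P_\alpha x=P_\alpha y\subset A(Y)$ by (A2). Using induction again, we get $\dot sU_\alpha x\subset Y$. Since $B\dot sU_\alpha$ is dense in $P_\alpha$ and $Y$ is closed and $B$-stable, it follows that $x\in Y$.
\end{proof}

\subsection{Toric Schubert Varieties}

\begin{thm}\label{thm:Schubert}
Let $c$ be a product of distinct simple reflections. The $G$-orbits on $\{(F,E,E')\in\B^3:\pos(E,E')\le c\}$ are the nonempty sets
$$
\{\pos(F,E)=w,\ \pos(F,E')=u,\ \pos(E,E')=v\},\qquad v\le c.
$$
The closure of such an orbit is obtained by replacing the three equalities by $\le$.
\end{thm}
\begin{proof}
For $v\le c$, the cell $BvB/B$ is a $T$-module with linearly independent weights, so it has $2^{\ell(v)}$ $T$-orbits. It is also the disjoint union of the $2^{\ell(v)}$ nonempty $T$-stable sets
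$$
R_{y,v}=(w_0Bw_0yB/B)\cap(BvB/B),\qquad y\le v.
$$
Hence the sets $R_{y,v}$ with $y\le v\le c$ are the $T$-orbits in $X_c$. By \cite{Rich}, we have $\overline{R_{y,v}}=w_0X_{w_0y}\cap X_v$.

Fixing $F=eB$ identifies our $G$-orbits with the $B$-orbits on
$$
\cZ=G\times^BX_c=\{(E,E'):\pos(E,E')\le c\},\qquad [g,z]=(gB,gz).
$$
Let $Y$ be an orbit closure whose dense orbit has invariants $(w,u,v)$, and put
$$
A(Y)=\{(E,E'):E\in X_w,\ E'\in X_u,\ \pos(E,E')\le v\}.
$$
Here $X_w$ and $X_u$ are the two projections of $Y$, and the last condition defines $GY$. This gives (A1), and Lemma \ref{l:convex} gives (A2). If $[\dot w_0,z]\in A(Y)$, then $w=w_0$, and the dense orbit of $Y$ is $\cO(w_0,R_{y,v})$ with $u=w_0y$. The remaining conditions say that $z\in w_0X_{w_0y}\cap X_v=\overline{R_{y,v}}$, which gives (A3). So $A(Y)=Y$ by Proposition \ref{p:criterion}. In particular, orbits with the same invariants have the same closure, and so they coincide.
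\end{proof}

Fixing $(E,E')=(eB,cB)$ gives the following.

\begin{cor}\label{c:twoBorels}
The orbits of $B\cap cBc^{-1}$ on $\B$ are the nonempty intersections $(BwB/B)\cap(cBuB/B)$. The closure of such an orbit is $X_w\cap cX_u$, so the closure order is the product Bruhat order on the pairs $(w,u)$.
\end{cor}

\subsection{Two Flags and a Line}\label{ss:twoflags}
Let $\B_n$ be the flag variety of $GL(n)$ and $B_n$ its upper triangular Borel subgroup. Write $\C^{n+1}=\C^n\oplus\C e_{n+1}$. Let $\mathfrak X\subset\B_{n+1}$ be the set of flags $F$ with $F_1\not\subset\C^n$ and $F_1\neq\C e_{n+1}$. The formula
$$
F_{k+1}=E_k\oplus\C(x+e_{n+1}),\qquad k=0,\dots,n,
$$
defines a $GL(n)$-equivariant isomorphism
$$
\B_n\times(\C^n\setminus\{0\})\longrightarrow\mathfrak X,\qquad(E,x)\mapsto F,
$$
whose inverse is determined by $E_k=F_{k+1}\cap\C^n$. Since $B_n$ contains the scalars, this identifies the posets $B_n\backslash\mathfrak X$ and $B_n\backslash(\B_n\times\PR^{n-1})$.

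The isomorphism sends the pair consisting of the standard flag and $e_i$ to the flag denoted $\mathcal E_{1,i+1}$ in \cite{CEII}. So $\mathfrak X$ is the variety of that name in \emph{loc. cit.}, and after exchanging the two flags in $\B_n\times\B_n\times\PR^{n-1}$ we obtain the correspondence of \cite[Theorem 1.1]{CEII}. Up to the centre of $GL(n+1)$, we have $B_n=B_{n+1}\cap cB_{n+1}c^{-1}$ for the Coxeter element $c=(n+1,n,\dots,1)$. Hence Corollary \ref{c:twoBorels} gives the embedding into a product of two Bruhat orders of \cite[Corollary 1.2]{CEII}.

\section{Extremal Weights Attached to a Toric $B$-variety}\label{s:weights}

From now on $Z$ is normal, and hence toric for $T$. Let $\Xi$ be the lattice of weights of $T$ in $\C(Z)$. Fix $z_0$ in the open $T$-orbit, and for $\lambda\in\Xi$ define $\chi^\lambda\in\C(Z)$ by $\chi^\lambda(tz_0)=\lambda(t)^{-1}$. Let $\rho_i(\lambda)$ be the order of $\chi^\lambda$ along $D_i$, so that the $\rho_i$ generate the rays of the fan of $Z$. For a $T$-orbit $O$, put $I(O)=\{i:O\subset D_i\}$. Then
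\begin{equation}\label{eq:toricorder}
O'\subset\overline O\iff I(O)\subset I(O').
\end{equation}

\subsection{The Action of Root Subgroups}
For a positive root $\alpha$ with root vector $e_\alpha$, let $\xi_\alpha$ be the derivation of $\C(Z)$ given by $\xi_\alpha f(z)=\frac{d}{dt}\big|_{t=0}f(\exp(te_\alpha)z)$. The next lemma goes back to Demazure \cite{Dem}.

\begin{lem}\label{l:Demazure}
Suppose that $U_\alpha$ acts nontrivially on $Z$. Then $\alpha\in\Xi$, and exactly one of the $D_i$, say $D_{\delta(\alpha)}$, is not $U_\alpha$-stable. We have $\rho_{\delta(\alpha)}(\alpha)=-1$ and $\rho_j(\alpha)\ge0$ for $j\ne\delta(\alpha)$. After rescaling $e_\alpha$,
\begin{equation}\label{eq:xi}
\xi_\alpha\chi^\lambda=\rho_{\delta(\alpha)}(\lambda)\,\chi^{\lambda+\alpha}.
\end{equation}
\end{lem}
\begin{proof}
The derivation $\xi_\alpha$ is homogeneous of weight $\alpha$, so $\xi_\alpha\chi^\lambda=\varphi(\lambda)\chi^{\lambda+\alpha}$ for a nonzero additive map $\varphi:\Xi\to\C$. Near the generic point of $D_j$, the variety $Z$ is the product of a line and a torus. Regularity of $\xi_\alpha$ there leaves two cases. Either $\rho_j(\alpha)\ge0$ and $\xi_\alpha$ is tangent to $D_j$, or $\rho_j(\alpha)=-1$, $\varphi\in\C\rho_j$, and $\xi_\alpha$ is not tangent to $D_j$. The second case occurs for at most one $j$. If it never occurred, then $U_\alpha$ would preserve the open $T$-orbit. But a unipotent group acts trivially on a torus.
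\end{proof}

Let $\Pi_Z$ be the set of simple roots $\alpha$ such that $U_\alpha$ acts nontrivially, and normalize their root vectors by (\ref{eq:xi}). We regard $\delta$ as a map $\Pi_Z\to I$ and put $\Pi_i=\delta^{-1}(i)$. For $\alpha,\beta\in\Pi_Z$, let
$$
m(\alpha,\beta)=\rho_{\delta(\beta)}(\alpha),
$$
and draw an arrow $\alpha\to\beta$ if $m(\alpha,\beta)>0$. Note that this depends on $\beta$ only through $\delta(\beta)$.

\begin{lem}\label{l:arrows}
\begin{enumerate}
\item If $\alpha\to\beta$, then there is no arrow $\beta\to\alpha$, and $m(\alpha,\beta)\le-\langle\alpha,\beta^\vee\rangle$. In particular, $\alpha$ and $\beta$ are adjacent.
\item No directed path of positive length begins and ends in the same set $\Pi_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m=m(\alpha,\beta)>0$. Then $\delta(\alpha)\ne\delta(\beta)$, so $m'=m(\beta,\alpha)\ge0$. By (\ref{eq:xi}),
$$
[\xi_\beta,\xi_\alpha]\chi^\lambda=\big(m\rho_{\delta(\alpha)}(\lambda)-m'\rho_{\delta(\beta)}(\lambda)\big)\chi^{\lambda+\alpha+\beta}.
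$$
This derivation is nonzero, so $\alpha+\beta$ is a root whose root subgroup acts nontrivially. By Lemma \ref{l:Demazure}, some $\rho_j(\alpha+\beta)$ is negative. This forces $j=\delta(\alpha)$ and $m'=0$. Iterating the computation gives
$$
\big((\operatorname{ad}\xi_\beta)^m\xi_\alpha\big)\chi^\lambda=m!\,\rho_{\delta(\alpha)}(\lambda)\chi^{\lambda+\alpha+m\beta},
$$
and (1) follows from the Serre relations.

Given a path as in (2), we may redirect its last arrow to its starting point and obtain a closed directed walk. In a forest such a walk contains two opposite arrows, which contradicts (1).
\end{proof}

\subsection{Trees and the Sets $\Lambda_i(O)$}
Choose a lift $\hat\alpha\in\tPi$ of each $\alpha\in\Pi_Z$. For each arrow $\alpha\to\beta$ and each lift $a$ of $\alpha$, draw arrows from $a$ to exactly $m(\alpha,\beta)$ of the lifts of $\beta$ adjacent to $a$. This is possible by Lemma \ref{l:arrows}. Any such choices will do, and there are none to make if $G$ is simply laced.

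\begin{dfn}\label{d:trees}
Let $i\in I$. An \emph{$i$-tree} is a subset $C\subset\tPi$ which is either empty or satisfies the following conditions.
\begin{itemize}
\item[(T1)] It contains a node $\hat\alpha$ with $\alpha\in\Pi_i$, its \emph{source}, from which each of its nodes is reached by a directed path in $C$.
\item[(T2)] The map $\delta$ is injective on the image $\overline C\subset\Pi_Z$ of $C$.
\end{itemize}
For an $i$-tree $C$, put
$$
\beta_C=\sum_{a\in C}a,\qquad E_C=D_i+\operatorname{div}\chi^{\bar\beta_C}=\sum_jn_j(C)D_j.
$$
Finally, put $\omega_i=\sum_{\alpha\in\Pi_i}\varpi_{\hat\alpha}$ and $\mu_C=\omega_i-\beta_C$. For a $T$-orbit $O$, define
$$
\Lambda_i(O)=\{\mu_C:\ C\text{ is an $i$-tree and }n_j(C)=0\text{ for all }j\in I(O)\}.
$$
\end{dfn}

A nonempty $i$-tree is a connected subdiagram whose edges all point away from the source, so we may speak of parents and children in it. By Lemma \ref{l:arrows}(2), the source is its only node over $\Pi_i$, and no arrow from it ends over $\Pi_i$. Removing a childless node leaves an $i$-tree. Note that $E_\emptyset=D_i$, so
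\begin{equation}\label{eq:empty}
\omega_i\in\Lambda_i(O)\iff i\notin I(O).
\end{equation}

\begin{lem}\label{l:count}
Let $C$ be an $i$-tree and $\gamma\in\Pi_Z$. The number of lifts $g\notin C$ of $\gamma$ such that $C\cup\{g\}$ is an $i$-tree equals $n_{\delta(\gamma)}(C)$. Further, $E_C$ is effective.
\end{lem}
\begin{proof}
Let $j=\delta(\gamma)$. The case $C=\emptyset$ is clear. If $C\neq\emptyset$ and $j=i$, then both numbers are zero by the remarks above.

Let $C\ne\emptyset$ and $j\ne i$. Then $n_j(C)=N-k$, where $k$ is the number of nodes of $C$ over $\Pi_j$, and $N$ is the sum of $\rho_j(\bar a)$ over the remaining nodes $a\in C$. For each $\gamma'\in\Pi_j$, there are exactly $N$ arrows from $C$ to lifts of $\gamma'$. Their endpoints are distinct, because $C$ is a connected subset of a forest with edges pointing away from the source. Each node of $C$ over $\gamma'$ is such an endpoint. If $\Pi_j=\{\gamma\}$, then the nodes that can be added are the other $N-k$ endpoints, as required.

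Suppose that $\Pi_j$ contains some $\gamma'\ne\gamma$. We claim that $N\le1$. A node contributing to $N$ lies over the unique common neighbor $\alpha$ of $\gamma$ and $\gamma'$. We have $m(\alpha,\gamma)=m(\alpha,\gamma')=1$, since a component has at most one multiple edge. If $C$ contained two lifts of $\alpha$, then the component of $\alpha$ would be a path, and one of these lifts would have a parent over $\gamma$ or $\gamma'$. This contradicts Lemma \ref{l:arrows}(1) and proves the claim. Now if $k=0$, exactly $N$ lifts of $\gamma$ can be added. If $k>0$, then (T2) gives $k=N=1$, and no lift can be added.

It follows that $n_j(C)\ge0$ when $\Pi_j\ne\emptyset$. When $\Pi_j=\emptyset$, this holds by Lemma \ref{l:Demazure}.
\end{proof}

\subsection{Equivariant Maps to Projective Spaces}
Let $V_i$ be the irreducible module with highest weight $\omega_i$, and let $\bv_\emptyset$ be a highest weight vector. List the nodes of an $i$-tree $C$ as $a_1,\dots,a_r$, with each node after its parent, and put
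$$
x_C=s_{a_r}\cdots s_{a_1},\qquad \bv_C=f_{a_r}\cdots f_{a_1}\bv_\emptyset.
$$
These do not depend on the listing, since only parents and children are adjacent. We have $(\omega_i-a_1-\dots-a_{l-1},a_l)=1$ for each $l$. Hence $\mu_C=x_C\omega_i$, and $\bv_C$ is a nonzero extremal vector of weight $\mu_C$. In particular, $\Lambda_i(O)\subset\tW\omega_i$.

If $a\in C$, then $(\mu_C,a)+1$ is the number of children of $a$ in $C$. If $a\notin C$, then $(\mu_C,a)\ge0$. Therefore
\begin{equation}\label{eq:eaction}
e_a\bv_C=\begin{cases}\bv_{C\setminus\{a\}}&\text{if $a$ is a childless node of $C$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
By the \emph{weights} of a subspace of dimension at most one, we mean the weights of the nonzero components of a vector spanning it.

\begin{prop}\label{p:lines}
For each $i\in I$ there are subspaces $L_i(x)\subset V_i$ of dimension at most one, for $x\in\cZ$, with the following properties.
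\begin{enumerate}
\item $L_i(gx)=gL_i(x)$ for $g\in G$.
\item For every subspace $M\subset V_i$, the set $\{x:L_i(x)\subset M\}$ is closed.
\item If $z\in O$, then the set of weights of $L_i([\dot w,z])$ is $w\Lambda_i(O)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p=\sum_C\chi^{\bar\beta_C}\bv_C$, where the sum is over all $i$-trees. The rational map $\phi=[p]:Z\dashrightarrow\PR(V_i)$ is $T$-equivariant. For $\gamma\in\Pi_Z$, Equation (\ref{eq:eaction}) and Lemma \ref{l:count} give
$$
e_\gamma p=\sum_Cn_{\delta(\gamma)}(C)\chi^{\bar\beta_C+\gamma}\bv_C
=\begin{cases}\xi_\gamma p+\chi^\gamma p&\text{if }\delta(\gamma)=i,\\ \xi_\gamma p&\text{otherwise.}\end{cases}
$$
For $\gamma\in\Pi\setminus\Pi_Z$, both $e_\gamma p$ and $\xi_\gamma p$ vanish. So the graph of $\phi$ is tangent to the vector field of each $e_\gamma$, and hence $\phi$ is $B$-equivariant.

Let $Z_i=Z\setminus\bigcap_C\Supp E_C$. If $z\notin\Supp E_C$, then $\chi^{\bar\beta_{C'}}/\chi^{\bar\beta_C}$ has divisor $E_{C'}$ near $z$, for every $i$-tree $C'$. Since $Z$ is normal, $\phi$ is regular on $Z_i$, and for $z\in O\cap Z_i$ the set of weights of $\phi(z)$ is $\Lambda_i(O)$. If $O$ does not meet $Z_i$, then $\Lambda_i(O)=\emptyset$.

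The open set $Z_i$ is $B$-stable. Indeed, if $\Pi_i=\emptyset$, then $D_i$ is $B$-stable and $Z_i=Z\setminus D_i$. If $\alpha\in\Pi_i$, then $E_\emptyset$ and $E_{\{\hat\alpha\}}$ have no common component, so $Z_i$ is the domain of definition of $\phi$. We now put $L_i([g,z])=g\phi(z)$ for $z\in Z_i$, and $L_i([g,z])=0$ for $z\notin Z_i$. Properties (1)--(3) follow.
\end{proof}

\begin{lem}\label{l:max}
Let $\Gamma$ be an $i$-tree, $w\in W$, and $O$ a $T$-orbit. The set
$$
S=\{w\mu_C:\ C\subset\Gamma,\ \mu_C\in\Lambda_i(O)\}
$$
is empty or has a greatest element.
\end{lem}
\begin{proof}
List $\Gamma$ as $a_1,\dots,a_r$, with each node after its parent. Let $l>1$ and let $C\subset\{a_1,\dots,a_{l-1}\}$ be an $i$-tree. Then $(\mu_C,a_l)$ is $1$ if the parent of $a_l$ is in $C$, and is $0$ otherwise. Hence
$$
\sum_{C\subset\Gamma}\chi^{\bar\beta_C}\bv_C=\exp(\chi^{\bar a_r}f_{a_r})\cdots\exp(\chi^{\bar a_1}f_{a_1})\bv_\emptyset.
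$$
So the left side defines a rational map $\phi_\Gamma$ from $Z$ to the closed $\tG$-orbit in $\PR(V_i)$. If $S\ne\emptyset$, then as in the previous proof $\phi_\Gamma$ is regular at $z\in O$, and $\dot w\phi_\Gamma(z)$ has set of weights $S$. This point lies in a Schubert cell $\tB\cdot[\bv_\mu]$. Thus $\mu\in S$, and every element of $S$ is at most $\mu$ by (B1).
\end{proof}

\section{Closure Relations and the Bruhat Order}\label{s:closure}

Let $\cJ_i(w,O)\subset\tW\omega_i$ be the order ideal generated by $w\Lambda_i(O)$.

\subsection{A Property of the Order Ideals}
The following lemma will give condition (A2). It is immediate when $G$ is simply laced, since then $\tW_\alpha=\{1,s_\alpha\}$.

\begin{lem}\label{l:key}
Let $\cJ=\cJ_i(w,O)$ and $\alpha\in\Pi$. Let $\nu=v\mu_C$, where $v\in W$ and $C$ is an $i$-tree. If $\nu$ and $s_\alpha\nu$ lie in $\cJ$, then $\tW_\alpha\nu\subset\cJ$.
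\end{lem}
\begin{proof}
Let $b_1,\dots,b_k$ be the lifts of $\alpha$. Replacing $v$ by $s_\alpha v$ if necessary, we may assume that the roots $\eta_l=v^{-1}b_l$ are positive. If $\nu$ or $s_\alpha\nu$ is the top element of $\tW_\alpha\nu$, there is nothing to prove. So by (B3) we may assume, after renumbering, that
\begin{equation}\label{eq:mixed}
(\mu_C,\eta_1)<0<(\mu_C,\eta_2).
\end{equation}
Then $k\in\{2,3\}$, and the $\eta_l$ form an orbit of the automorphism $\theta$ of the component containing the $b_l$. Also $C\ne\emptyset$, since $\omega_i$ is dominant. Let $a$ be the source of $C$, and write $\beta=\beta_C$.

\smallskip\noindent\emph{Step 1.} We prove the following assertions.
\begin{itemize}
\item[(a)] The $\eta_l$ are orthogonal to every fundamental weight in $\omega_i$ other than $\varpi_a$.
\item[(b)] The node $a$ is fixed by $\theta$, and some node of $C$ is not.
\item[(c)] The orbit of $\varpi_a-\beta$ under $\langle s_{\eta_1},\dots,s_{\eta_k}\rangle$ contains a $\theta$-fixed weight.
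\end{itemize}
Since $C$ is connected, $\beta$ is a root, and $\mu_C=s_\beta\omega_i$ because $(\omega_i,\beta)=1$. By (\ref{eq:mixed}), the root $s_\beta\eta_1$ is negative. So either $\eta_1=\beta$, or $(\beta,\eta_1)=1$ and $\beta-\eta_1$ is a positive root. In both cases $\eta_1$ is supported in $C$, and hence all the $\eta_l$ are supported over $\overline C$. This gives (a). It also gives the second half of (b), since $\eta_1$ is not $\theta$-fixed.

Suppose that $\eta_1=\beta$. Then $(\beta,\eta_2)=0$, so $(\varpi_a,\eta_2)>0$ by (\ref{eq:mixed}) and (a). Thus $a$ lies in the support of a $\theta$-conjugate of $\beta$ other than $\beta$. As $a$ is the only node of $C$ over $\bar a$, it is $\theta$-fixed. Also $s_{\eta_1}(\varpi_a-\beta)=\varpi_a$, which gives (c).

Suppose that $(\beta,\eta_1)=1$. Then (\ref{eq:mixed}) gives $(\omega_i,\eta_1)=0$, so $\eta_1$ is supported in $C\setminus\{a\}$. Hence $(\omega_i,\eta_2)=0$, and (\ref{eq:mixed}) gives $(\beta,\eta_2)=-1$. If $k=2$, the root $\beta'=\beta-\eta_1$ satisfies
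$$
(\beta',\theta\beta')=(\beta,\theta\beta)-2(\beta,\eta_2)\ge2,
$$
so $\beta'$ is $\theta$-fixed. Its support is contained in $C$ and contains $a$, so $a$ is $\theta$-fixed. Also $s_{\eta_1}(\varpi_a-\beta)=\varpi_a-\beta'$, which gives (c). If $k=3$, the component has type $D_4$. If $a$ were an outer node, then $C\setminus\{a\}$ could contain only the central node by Lemma \ref{l:arrows}(1), and $\eta_1$ would be $\theta$-fixed. So $a$ is the central node, the $\eta_l$ are the three outer simple roots, and the orbit in (c) contains $\varpi_a-a$. This completes Step 1.

\smallskip\noindent\emph{Step 2.} Let $\Gamma$ be the union of all $i$-trees which have source $a$ and contain a node not fixed by $\theta$. We claim that $\Gamma$ is an $i$-tree. Only (T2) needs proof. Suppose that $\gamma\ne\gamma'$ in $\overline\Gamma$ satisfy $\delta(\gamma)=\delta(\gamma')$. Neither is $\bar a$, so a lift of $\gamma$ in $\Gamma$ has a parent $b$, and there are arrows from $\bar b$ to both $\gamma$ and $\gamma'$. The component of $\Pi$ in question is a path, so $\bar b$ receives no arrow, and therefore $b=a$. Thus $\gamma$ and $\gamma'$ are the two neighbors of $\bar a$. Every tree in the union contains a lift of the neighbor on the side of the multiple edge. By (T2), none of them contains a lift of the other neighbor. This contradiction proves the claim.

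Now let $C'$ be an $i$-tree not contained in $\Gamma$. Either $a\notin C'$, or $C'$ has source $a$ and consists of $\theta$-fixed nodes. Accordingly $x_{C'}\varpi_a$ equals $\varpi_a$ or $\varpi_a-\beta_{C'}$. In both cases
\begin{equation}\label{eq:fixed}
x_{C'}\varpi_a\ \text{ is fixed by }\theta.
\end{equation}

\smallskip\noindent\emph{Step 3.} Choose $\mu_{C_1},\mu_{C_2}\in\Lambda_i(O)$ with $\nu\le w\mu_{C_1}$ and $s_\alpha\nu\le w\mu_{C_2}$. Suppose first that $C_1$ and $C_2$ lie in $\Gamma$. By Lemma \ref{l:max}, some $\mu\in\cJ$ lies above both $\nu$ and $s_\alpha\nu$. By (B4) and (B3), the top element $\nu^+$ is at most $\mu$, and we are done.

Otherwise there is $C'\in\{C_1,C_2\}$ with $C'\not\subset\Gamma$. Put $y=wx_{C'}$. Then $y\omega_i\in\cJ$, and $x\omega_i\le y\omega_i$ for $x=vx_C$ or for $x=s_\alpha vx_C$. By (a), the group $\tW_\alpha$ fixes $x\varpi$ for every fundamental weight $\varpi\ne\varpi_a$ in $\omega_i$. So by (B2) it suffices to show that all elements of the orbit $\Omega=\tW_\alpha x\varpi_a$ are at most $y\varpi_a$.

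By (b), $\theta$ acts as an automorphism of the poset $\tW\varpi_a$. It preserves $\Omega$ by (c), and it fixes $y\varpi_a$ by (\ref{eq:fixed}). The set of elements of $\Omega$ that are at most $y\varpi_a$ contains $x\varpi_a$. By (B4) it has a greatest element, which must be $\theta$-fixed. A $\theta$-fixed weight has the same pairing with all the $b_l$, so this element is the top or the bottom of $\Omega$. But $x\varpi_a$ is not the bottom, by (\ref{eq:mixed}) and (a). Hence the greatest element is the top, which proves the lemma.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $Z$ be a normal $B$-variety with finitely many $T$-orbits.
\begin{enumerate}
\item We have $\cO(v,O')\subset\overline{\cO(w,O)}$ if and only if $v\le w$ and $\cJ_i(v,O')\subset\cJ_i(w,O)$ for all $i\in I$. In particular, $w$ and the ideals $\cJ_i(w,O)$ depend only on the orbit $\cO(w,O)$, and they determine it.
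\item If $\cO(w',O')$ is dense in $P_\alpha\overline{\cO(w,O)}$, then $w'=s_\alpha\star w$, and $\cJ_i(w',O')$ is generated by the top elements of the orbits $\tW_\alpha w\mu$, for $\mu\in\Lambda_i(O)$.
\end{enumerate}
\end{thm}
\begin{proof}
For $Y=\overline{\cO(w,O)}$, let $M_i(Y)$ be the smallest $\tB$-stable subspace of $V_i$ containing $L_i(y)$ for all $y\in Y$. By Proposition \ref{p:lines}(1) and (2), it is generated by $L_i(y)$ for any one point $y\in\cO(w,O)$. A $\tB$-stable subspace contains the weight components of its vectors, so Proposition \ref{p:lines}(3) gives
\begin{equation}\label{eq:Mi}
M_i(Y)=\sum_{\mu\in\Lambda_i(O)}(V_i)_{\le w\mu}.
\end{equation}
By (B1), the set of extremal weights of $M_i(Y)$ is $\cJ_i(w,O)$. Define
$$
A(Y)=\{x\in\cZ:\ \pi(x)\in\overline{\pi(Y)}\ \text{ and }\ L_i(x)\subset M_i(Y)\text{ for all }i\},
$$
and note that $\overline{\pi(Y)}=X_w$. The set $A(Y)$ is $B$-stable and contains $Y$. It contains $\cO(v,O')$ exactly when the inequalities in (1) hold. So (1) is the assertion that $A(Y)=Y$, and we check the hypotheses of Proposition \ref{p:criterion}.

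For (A2), let $y=[\dot v,z]$ with $z\in O'$, and suppose that $y$ and $\dot s_\alpha y$ lie in $A(Y)$. For each $\nu\in v\Lambda_i(O')$, both $\nu$ and $s_\alpha\nu$ lie in $\cJ_i(w,O)$. By Lemma \ref{l:key} so does $\nu^+$, and then $\tP_\alpha\bv_\nu\subset M_i(Y)$ by (B3). Summing over $\nu$, we obtain
\begin{equation}\label{eq:Pstable}
\tP_\alpha L_i(y)\subset M_i(Y).
\end{equation}
Together with Lemma \ref{l:convex}, this gives $P_\alpha y\subset A(Y)$.

For (A1), let $Y^+=P_\alpha Y$, and choose $y=[\dot w',z]$ in its dense orbit. Both $y$ and $\dot s_\alpha y$ lie in $Y^+$, so (\ref{eq:Pstable}) holds with $Y^+$ in place of $Y$. Since $M_i(Y^+)$ is spanned by $\tB L_i(y)$, it equals the span of $\tP_\alpha L_i(y)$, and is therefore $\tP_\alpha$-stable. Hence $A(Y^+)$ is $P_\alpha$-stable. It contains $A(Y)$, so (A1) holds.

For (A3), let $[\dot w_0,z]\in A(Y)$ with $z\in O'$. Then $w=w_0$. If $i\notin I(O')$, then $\omega_i\in\Lambda_i(O')$ by (\ref{eq:empty}), so $w_0\omega_i\in\cJ_i(w_0,O)$. As $w_0\omega_i$ is the greatest element of $\tW\omega_i$, this forces $\omega_i\in\Lambda_i(O)$, that is, $i\notin I(O)$. Thus $I(O)\subset I(O')$, and $z\in\overline O$ by (\ref{eq:toricorder}). Hence $[\dot w_0,z]\in Y$. This proves (1).

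The verification of (A1) shows that $M_i(P_\alpha Y)$ is the span of $\tP_\alpha M_i(Y)$. So (2) follows from (\ref{eq:Mi}), (B1), (B3), and the equality $P_\alpha X_w=X_{s_\alpha\star w}$.
\end{proof}

\begin{cor}\label{c:product}
Suppose that $\delta:\Pi_Z\to I$ is injective. Then $w\Lambda_i(O)$ is empty or has a greatest element $\nu_i(w,O)$. Put $\nu_i(w,O)=-\infty$ in the first case. The map
$$
B\backslash(\B\times Z)\to W\times\prod_{i\in I}\big(\tW\omega_i\cup\{-\infty\}\big),\qquad\cO(w,O)\mapsto\big(w,(\nu_i(w,O))_{i}\big),
$$
is an embedding of posets. If $Z=B/H$ with $T\subset H$, then $\delta$ is bijective and $-\infty$ does not occur.
\end{cor}
\begin{proof}
If $\delta$ is injective, then all nonempty $i$-trees have the same source and (T2) is automatic. So the union of all $i$-trees is an $i$-tree, and we apply Lemma \ref{l:max} and Theorem \ref{thm:main}.

Let $Z=B/H$ with $T\subset H$. Then $Z$ is a smooth affine toric variety with a fixed point, so $|I|$ is the rank of $\Xi$. Since $\Pi_Z\subset\Xi$ is linearly independent, $|\Pi_Z|\le|I|$. No $D_i$ is $B$-stable, so $\delta$ is surjective, and hence bijective. Finally, the nonempty $B$-stable set $Z_i$ in the proof of Proposition \ref{p:lines} is all of $Z$, so no $\Lambda_i(O)$ is empty.
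\end{proof}

\subsection{Examples}
In type $A$ we identify the extremal weights of the $i$th fundamental module with $i$-element sets. These are compared entry by entry after sorting.

\begin{exam}
Let $G=GL(n)$ and $Z=\PR^{n-1}$, with $D_i=\{x_i=0\}$. Then $\delta(\alpha_i)=i$, and the arrows are $\alpha_i\to\alpha_{i+1}$. The $i$-trees are $C=\{\alpha_i,\dots,\alpha_{j-1}\}$ for $i\le j\le n$, with $E_C=D_j$ and $\mu_C=\{1,\dots,i-1,j\}$. If $O_\Delta$ is the $T$-orbit of points with support $\Delta$, then
$$
\nu_i(w,O_\Delta)=\{w(1),\dots,w(i-1)\}\cup\{\max\{w(j):j\in\Delta,\ j\ge i\}\}
$$
for $i\le\max\Delta$, and $\nu_i(w,O_\Delta)=-\infty$ otherwise. Corollary \ref{c:product} is then a tableau criterion for the order studied in \cite{Magyar}.
\end{exam}

\begin{exam}
Let $G=SL(2)\times SL(2)$ and let $H$ be the diagonally embedded Borel subgroup of $SL(2)$. Then $B/H\cong\C^*\times\C$ has a single $T$-stable prime divisor $D_1$, which is moved by both simple root subgroups. The set $\Lambda_1(D_1)=\{\omega_1-\alpha_1,\ \omega_1-\alpha_2\}$ consists of two incomparable weights. So the ideals in Theorem \ref{thm:main} need not be principal.
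\end{exam}

\begin{exam}\label{ex:Sp4}
Let $G=Sp(4)$, with long simple root $\alpha$ and short simple root $\beta$. Let $H=TU_\alpha U_{\alpha+2\beta}$, a Borel subgroup of $SL(2)\times SL(2)$. The only $H$-fixed flags are $eB$ and $s_\beta B$. The orbits of $s_\beta B$ and $w_0B$ have positions $(s_\beta,e)$ and $(w_0,s_\beta w_0)$ relative to these two flags, and the first pair is smaller in the product order. Nevertheless, the first orbit is not in the closure of the second.

To see this from Theorem \ref{thm:main}, note that $Z=B/H\cong\C^2$ has coordinates $\chi^{-\alpha-\beta}$ and $\chi^{-\beta}$, which define $D_1$ and $D_2$. Then $\delta(\alpha)=1$, $\delta(\beta)=2$, and $m(\alpha,\beta)=1$. The diagram $\tPi=\{a_1,a_2,a_3\}$ has type $A_3$, and we choose the arrow $a_2\to a_1$. At the origin $o$ we find $\Lambda_1(o)=\{\{2,3\}\}$. In $\tW$ we have $s_\beta=(12)(34)$ and $w_0=(14)(23)$, so
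$$
\nu_1(s_\beta,o)=\{1,4\}\not\le\{2,3\}=\nu_1(w_0,o).
$$
Thus positions relative to $H$-fixed flags of $G$ do not determine the closure order in general, even when $T\subset H$. The simply laced cover supplies the missing invariant.
\end{exam}

\end{document}
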